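\documentclass[aps,showpacs,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Gin}{G_{\mathrm{inel}}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\vb}[1]{\mathbf{#1}}

\begin{document}

\title{Hollowness Threshold and Confinement in High Energy Elastic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper derives the hollowness effect from the confinement
potential within the complete Glauber series, with no ansatz for the
inelastic overlap function and no cutoff. The hadrons are described
by exact ground states of the Coulomb plus linear potential, and their
constituents scatter with a purely absorptive Gaussian profile. For
bound pairs of equal masses, there is exactly one critical opacity of
the constituents, whatever the mass, coupling, string tension and
interaction range. The inelastic overlap function has a local maximum
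at zero impact parameter below this opacity and a local minimum above
it. The radius and the depth of the hollow grow with exponents $1/2$
and $2$. The effect is due to the recoil inside the hadron. If the
constituents are bound to a static center instead, hollowness is
excluded at every impact parameter, for any number of constituents
with attractive pair forces. This exclusion also covers Tsallis
ensembles with index larger than one at positive temperature.
\end{abstract}

\pacs{13.85.Dz;13.85.Lg}

\maketitle

\section{Introduction}\label{sec:intro}

Several analyses of proton-proton ($pp$) elastic scattering at the LHC
find that the inelastic overlap function $\Gin(s,b)$ has a shallow
minimum at impact parameter $b=0$
\cite{dremin,alkin,arriola,regge,levy}. This is the hollowness effect.
Its extraction from the data depends on the phase of the amplitude
\cite{regge,petrov}, so it matters which kinds of hadron structure can
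produce it.

Campos and Okorokov \cite{campos} proposed that the effect follows
from the confinement potential $V$. Guided by the Tsallis entropy, they
adopted the ansatz $\Gin=1-|V(b)|/|V|_{\max}$. Their result is
qualitative, as they emphasize. The maximum of $\Gin$ is a cusp at the
zero of $V$, so it moves when a constant is added to the potential.
The profile depends on a short-distance cutoff. There is also no
onset: the hollow is already present at $\sqrt{s}=52.8$ GeV, where the
analysis of \cite{amaldi} finds none.

Other explanations rely on the phase of the elastic $S$-matrix, as in
reflective scattering \cite{troshin} or when the real part of the
eikonal exceeds $\pi/2$ \cite{arriola}. Two studies are closest to the
present one. Ruiz Arriola and Broniowski \cite{arriola} showed that a
folding of one-body densities gives a maximum at the origin, and they
concluded that hollowness has a quantum origin \cite{broniowski}. Their
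argument concerns the term linear in the interaction between
constituents. Albacete and Soto-Ontoso \cite{albacete} found hollowness
in a parameter scan of the Glauber series for three hot spots, with a
repulsive core and a real part in the elementary amplitude. They
reported that the effect disappears without the repulsion. Confinement
is attractive, so these results leave open whether it can generate a
hollow.

The present work answers this question in Glauber theory, to all orders
of multiple scattering. If the constituents are confined around a
static center, there is no hollow, whatever their number. If a confined
pair moves around its own center of mass, a hollow does occur, with
neither repulsion nor a real part. The main result concerns the
equal-mass pair, the quark-antiquark system whose potential is used in
\cite{campos}. For its exact ground state, the hollow appears
continuously at a unique threshold, the root of an explicit cubic
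equation. All results are analytic, and no fit to data is attempted.

Section \ref{sec:he} fixes the scattering formalism and relates
hollowness to a relative entropy. Section \ref{sec:energy} obtains the
required properties of the bound states. The static center is treated
in section \ref{sec:static} and the recoiling pair in section
\ref{sec:pair}. Section \ref{sec:end} discusses the results and their
limits.

\section{Hollowness Effect and Relative Entropy}\label{sec:he}

\subsection{Inelastic overlap function}

Let $\Gamma=1-S$ be the elastic profile function. Unitarity gives
\begin{equation}\label{eq:G}
\Gin(b)=2\,\mathrm{Re}\,\Gamma(b)-|\Gamma(b)|^2=1-|S(b)|^2,
\end{equation}
where the dependence on $s$ is implicit. As in \cite{albacete}, the
profile is called hollow when $\partial_b^2\Gin(0)>0$.

The dynamical assumption of this paper is the Glauber formula
\cite{glauber}. The constituents are frozen during the collision at
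positions $\vb{x}_i$ and $\vb{x}'_j$, measured from the centers of the
two hadrons, and
\begin{equation}\label{eq:S}
S(b)=\av{\hat S},\qquad
\hat S=\prod_{i,j}f_{ij}\bigl(|\vb{x}_{i\perp}-\vb{x}'_{j\perp}-\vb{b}|\bigr).
\end{equation}
The brackets denote the average over the independent position
distributions of the two hadrons. The elementary $S$-matrix $f_{ij}(d)$
is called \emph{absorptive} if it takes values in $[0,1]$ and is
non-decreasing in the distance $d$. The standard example
\cite{bialas,albacete} is
\begin{equation}\label{eq:f}
f(d)=1-\lambda\,e^{-d^2/2a^2},\qquad 0<\lambda\le1 .
\end{equation}
The collision energy enters through the opacity $\lambda$ and the range
$a$. For absorptive constituents $0\le S\le1$, so unitarity holds
without any normalization, and the elementary collisions are not hollow
themselves.

\subsection{The relative entropy}

Take the profile (\ref{eq:f}) with $\lambda<1$ and put
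$\Omega_b=-\ln\hat S$. Let $\mathcal{P}$ be the joint distribution of
all positions, and let $\mathcal{Q}_b=\mathcal{P}\hat S/S$ be this
distribution reweighted by the transmission. Their relative entropy,
the $w\to1$ member of the Tsallis family \cite{tsallis}, is
$D(b)=\av{\ln(\mathcal{P}/\mathcal{Q}_b)}=\av{\Omega_b}+\ln S(b)$.
Hence
\begin{equation}\label{eq:entropy}
\Gin(b)=1-\exp\bigl[-2\av{\Omega_b}+2D(b)\bigr].
\end{equation}

The mean $\av{\Omega_b}$ is a folding of one-body densities, and
folding models amount to dropping $D$. If these densities are radially
non-increasing, so is $\av{\Omega_b}$, since convolution preserves this
property. Then $\Gin(b)>\Gin(0)$ holds exactly when
\begin{equation}\label{eq:entropy2}
D(0)-D(b)>\av{\Omega_0}-\av{\Omega_b}\ge0 .
\end{equation}
In this precise sense the hollow is an entropy effect, as anticipated
in \cite{campos}. Whether (\ref{eq:entropy2}) can be satisfied depends
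on the bound state.

\section{Internal Energy and Ground State}\label{sec:energy}

The confinement potential is \cite{eichten}
\begin{equation}\label{eq:V}
V(r)=-\frac{4\alpha_s}{3r}+\kappa r,\qquad \alpha_s\ge0,\quad\kappa>0 .
\end{equation}
For $N$ constituents bound to a static center, the internal energy is
given by
\begin{equation}\label{eq:H}
H=K+W,\qquad K=-\sum_i\frac{\nabla_i^2}{2m_i},\qquad
W=\sum_iV_i(|\vb{x}_i|)+\sum_{i<j}V_{ij}(|\vb{x}_i-\vb{x}_j|).
\end{equation}
Each potential has the form (\ref{eq:V}) with its own parameters, and
any $V_{ij}$ may be absent. The case $N=1$ also describes the relative
motion of an isolated pair, with the reduced mass. The following facts
are standard \cite{reed,simon}. The spectrum of $H$ is discrete, and its
lowest level $E$ is non-degenerate. The normalized ground state $\psi$
is positive, bounded and exponentially decreasing.

Although $\psi$ is not known in closed form, its shape can be
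controlled with the Trotter formula, a method used by Brascamp and Lieb
for log-concavity \cite{brascamp}. Replace every $1/r$ by
$(r^2+\epsilon^2)^{-1/2}$, and label the resulting quantities by
$\epsilon$. Since $H\le H_\epsilon$,
\begin{equation}
E\le\langle\psi_\epsilon|H|\psi_\epsilon\rangle\le E_\epsilon
\le\langle\psi|H_\epsilon|\psi\rangle\longrightarrow E
\qquad(\epsilon\to0),
\end{equation}
where the limit follows from monotone convergence. The gap above $E$
then implies $\psi_\epsilon\to\psi$ in $L^2$. Next, let
$\phi=\exp(-\sum_i\vb{x}_i^2)$ in any unit of length. The normalized
vector $e^{-LH_\epsilon}\phi$ tends to $\psi_\epsilon$ as $L\to\infty$.
By the Trotter formula \cite{reed}, $e^{-LH_\epsilon}\phi$ is in turn
the $L^2$ limit of
\begin{equation}\label{eq:trotter}
\phi_n=\bigl(e^{-LK/n}\,e^{-LW_\epsilon/n}\bigr)^n\phi .
\end{equation}
Therefore $\psi^2$ is an $L^1$ limit of normalized densities
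$\phi_n^2$. Non-strict inequalities between averages of bounded
functions pass from these densities to $\psi^2$. Two properties of
$\phi_n^2$ will be used.

(i) Write each $e^{-LK/n}$ as an integral over Gaussian kernels. The
potentials increase with distance, so $\phi_n^2$ is obtained by
integrating out some of the points in a weight of the form
\begin{equation}\label{eq:anchored}
\prod_i g_i(|\vb{x}_i|)\prod_{i<j}g_{ij}(|\vb{x}_i-\vb{x}_j|),
\qquad g_i,\,g_{ij}\ \text{non-negative and non-increasing}.
\end{equation}

(ii) For $N=1$, the function $\phi_n^2$ is a superposition of Gaussians
$e^{-\gamma r^2}$ with positive weights. Indeed, such superpositions
are preserved by sums, by products and by $e^{-LK/n}$. Moreover,
\begin{equation}
e^{-cr}=\frac{c}{2\sqrt\pi}\int_0^\infty\frac{d\gamma}{\gamma^{3/2}}\,
e^{-c^2/4\gamma}\,e^{-\gamma r^2},\qquad
\frac1{\sqrt{r^2+\epsilon^2}}=\int_0^\infty\frac{d\gamma}{\sqrt{\pi\gamma}}\,
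e^{-\gamma\epsilon^2}e^{-\gamma r^2},
\end{equation}
for $c>0$. The first formula covers the linear part of
$e^{-LW_\epsilon/n}$. The second covers the Coulomb part, whose
exponential series has non-negative coefficients. Integration over the
longitudinal coordinate leaves a mixture of centered, isotropic
Gaussians in the transverse plane.

\section{Confinement Around a Static Center}\label{sec:static}

Call a state \emph{anchored} if its distribution is proportional to
(\ref{eq:anchored}), possibly with some points integrated out. Mixtures
and $L^1$ limits of such distributions are included, so the number of
constituents may fluctuate.

By (i), the ground state of (\ref{eq:H}) is anchored. So are independent
constituents with radially non-increasing densities. So is the classical
Gibbs weight $e^{-W/T}$ at $T>0$, for any sum $W\ge0$ of non-decreasing
one-body and two-body potentials for which it is normalizable. A
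normalizable Tsallis weight with $w>1$ is a mixture of Gibbs weights
\cite{wilk},
\begin{equation}
\bigl[1+(w-1)W/T\bigr]^{-1/(w-1)}\propto
\int_0^\infty d\gamma\,\gamma^{\frac1{w-1}-1}e^{-\gamma}\,e^{-\gamma(w-1)W/T},
\end{equation}
and is anchored too.

The collision of two anchored hadrons can be mapped onto an Ising
ferromagnet. The argument combines the reflection method
\cite{messager,burchard}, the reversal of one species in a repulsive
binary mixture \cite{lebowitz}, and the expansion behind the first
Griffiths inequality \cite{griffiths}. The average (\ref{eq:S}) is linear
in each distribution and $\hat S$ is bounded. It is thus enough to treat
two weights (\ref{eq:anchored}), setting $f_{ij}=1$ for the points that
are integrated out.

Fix $0\le b<b'$ and a transverse unit vector $\vb{e}$. Place the first
center at the origin, and the second at $b\vb{e}$ or at $b'\vb{e}$. Let
$\theta$ be the reflection in a plane that exchanges these two
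positions. The origin and $b\vb{e}$ lie in the same half-space
$\mathcal{H}$ bounded by this plane. For
$\vb{x},\vb{x}'\in\mathcal{H}$,
\begin{equation}\label{eq:reflect}
|\vb{x}-\vb{x}'|=|\theta\vb{x}-\theta\vb{x}'|
\le|\vb{x}-\theta\vb{x}'|=|\theta\vb{x}-\vb{x}'|,
\end{equation}
and the same is true of the transverse distances.

Describe each integration point by its representative in $\mathcal{H}$
and by a spin $\sigma=\pm1$. For the first hadron, $\sigma=+1$ means
that the point lies inside $\mathcal{H}$. For the second hadron,
$\sigma=+1$ means that it lies outside. At fixed representatives, every
factor in the integrand of $S$ takes two non-negative values. By
(\ref{eq:reflect}) it has one of the following forms, each with its own
$c\ge0$ and $0\le J\le1$.
\begin{itemize}
\item A factor $g_{ij}$ is larger when its two points are on the same
side. It equals $c(1+J\sigma_i\sigma_j)$.
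\item An absorptive factor $f_{ij}$ is larger when its two points are on
opposite sides. They belong to different hadrons, so it also equals
$c(1+J\sigma_i\sigma_j)$.
\item A factor $g_i$ of the first hadron equals $c(1+J\sigma_i)$.
\item A factor $g_j$ of the second hadron equals $c(1+J\sigma_j)$ when
the center is at $b'\vb{e}$. It equals $c(1-J\sigma_j)$, with the same
$c$ and $J$, when the center is at $b\vb{e}$.
\end{itemize}
The centers themselves may scatter. This corresponds to a point with a
fixed representative and $J=1$ in its one-point factor.

Now multiply out the product and sum over the spins. The sum of any
monomial in the spins is zero or positive. For $b'$ all coefficients are
non-negative. For $b$ the same terms occur, some with the opposite sign.
The normalizations do not depend on the position of the center.
Integration over the representatives gives $0\le S(b)\le S(b')$, which
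proves the following statement.

\medskip\noindent
\textbf{Result 1.} \emph{For any two anchored hadrons with absorptive
constituents, $\Gin(b)$ is non-increasing for all $b\ge0$.}
\medskip

This extends the exclusion found in \cite{arriola} from the folded term
to the whole Glauber series, for anchored states. The two hadrons need
not be identical.

There is also a consequence for complex amplitudes. Following Good and
Walker \cite{good}, write $\Gin=G_{\mathrm{prod}}+G_{\mathrm{diff}}$.
Here $G_{\mathrm{prod}}=1-\av{|\hat S|^2}$ describes non-diffractive
production and $G_{\mathrm{diff}}=\av{|\hat S|^2}-|S|^2$ describes
diffractive dissociation. If the moduli $|f_{ij}|$ are absorptive, the
argument above applies to $|f_{ij}|^2$. Then $G_{\mathrm{prod}}$ is
non-increasing and, for arbitrary phases,
\begin{equation}\label{eq:diff}
\Gin(b)-\Gin(0)\le G_{\mathrm{diff}}(b)-G_{\mathrm{diff}}(0).
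\end{equation}
For anchored hadrons, the depth of a hollow therefore cannot exceed the
dissociation probability at its rim.

\section{Confinement of a Recoiling Pair}\label{sec:pair}

From now on each hadron is an isolated pair in the ground state of
(\ref{eq:V}), and the elementary profile is (\ref{eq:f}). The impact
parameter joins the two centers of mass. The two hadrons may have
different masses and different potential parameters. Except in section
\ref{sec:unequal}, the two constituents of a given hadron have equal
masses.

\subsection{Curvature in $b$-space}

The transverse positions are $\pm\vb{r}/2$ in one hadron and
$\pm\vb{r}'/2$ in the other. Put
\begin{equation}
\vb{p}_{1}=\frac{\vb{r}-\vb{r}'}2,\qquad
\vb{p}_{2}=\frac{\vb{r}+\vb{r}'}2,\qquad
t_i=\frac{\vb{p}_i^2}{2a^2},\qquad \tau=\frac{b^2}{2a^2}.
\end{equation}
Then $\hat S=F_{\vb{b}}(\vb{p}_1)F_{\vb{b}}(\vb{p}_2)$, where, with
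$t=\vb{p}^2/2a^2$,
\begin{equation}\label{eq:F}
F_{\vb{b}}(\vb{p})=f(|\vb{p}-\vb{b}|)f(|\vb{p}+\vb{b}|)
=1-2\lambda e^{-t-\tau}\cosh\frac{\vb{p}\cdot\vb{b}}{a^2}
+\lambda^2e^{-2t-2\tau}.
\end{equation}
The Gaussians in $\hat S$ are bounded uniformly in the positions when
$b$ lies in a bounded complex set. Hence $S$ is entire and even in $b$,
and so it is entire in $\tau$. It is also a polynomial in $\lambda$.
Dots will denote derivatives with respect to $\tau$ at $\tau=0$.

Let $U(\tau)=\av{F_{\vb{b}}(\vb{p}_1)F_{0}(\vb{p}_2)}$ and
$\Delta F=F_{\vb{b}}-F_0$. The symmetry $\vb{r}'\to-\vb{r}'$ exchanges
$\vb{p}_1$ and $\vb{p}_2$, so
\begin{equation}\label{eq:split}
S(b)-S(0)=2\bigl[U(\tau)-U(0)\bigr]
+\av{\Delta F(\vb{p}_1)\,\Delta F(\vb{p}_2)}.
\end{equation}
The last term is $O(\tau^2)$. By rotational invariance, the hyperbolic
cosine in $U$ may be replaced by its angular mean
$I_0(2\sqrt{t_1\tau})=1+t_1\tau+t_1^2\tau^2/4+\cdots$. This gives
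\begin{align}
\dot S=2\dot U&=4\lambda\,C(\lambda),\qquad
C(\lambda)=\av{(1-\lambda e^{-t_2})^2\,e^{-t_1}(1-t_1-\lambda e^{-t_1})},
\label{eq:C}\\
\ddot U&=2\lambda\av{(1-\lambda e^{-t_2})^2\,e^{-t_1}
\bigl(-1+2t_1-t_1^2/2+2\lambda e^{-t_1}\bigr)}.\label{eq:Udd}
\end{align}
The curvature of the overlap function is therefore
\begin{equation}\label{eq:curv}
\partial_b^2\Gin(0)=-\frac{8\lambda S(0)}{a^2}\,C(\lambda).
\end{equation}
Since $S(0)>0$, the profile is hollow exactly when the cubic
$C(\lambda)$ is negative.

To study its sign, define $h=1-e^{-t_2}$ and
\begin{equation}
\varphi_0=(1-t_1)e^{-t_1},\qquad
\varphi_1=(e^{-t_1}-1+t_1)e^{-t_1},\qquad
\varphi_2=(t_1-t_1^2/2)e^{-t_1}.
\end{equation}
These functions are bounded, and $\varphi_1>0$ for $t_1>0$. In
particular,
\begin{equation}\label{eq:black}
C(1)=-\av{h^2\varphi_1}<0 .
\end{equation}
Constituents that are black at their centers thus always give a hollow.
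For $\lambda<1$, put $\nu=\lambda/(1-\lambda)$, so that
$1-\lambda e^{-t_2}=(1+\nu h)/(1+\nu)$. Equations (\ref{eq:C}) and
(\ref{eq:Udd}) become
\begin{align}
(1+\nu)^3\,C&=\av{(1+\nu h)^2(\varphi_0-\nu\varphi_1)}
=\sum_{n=0}^3c_n\nu^n,\label{eq:cn}\\
\frac{(1+\nu)^2}{2\lambda}\bigl[\ddot U+(1-\nu)\dot U\bigr]
&=\av{(1+\nu h)^2(\varphi_2+\nu\varphi_1)}
=\sum_{n=0}^3\tilde c_n\nu^n.\label{eq:ctn}
\end{align}
The leading coefficients satisfy $\tilde c_3=-c_3=\av{h^2\varphi_1}>0$.

\subsection{Inequalities for the ground state}

This subsection shows that the ground states obey
\begin{equation}\label{eq:ineq}
c_0\ge\av{e^{-t_1}}^2,\qquad c_1\ge c_2,\qquad
\tilde c_0,\,\tilde c_1,\,\tilde c_2\ge0,\qquad
\av{\Delta F(\vb{p}_1)\,\Delta F(\vb{p}_2)}\ge0 .
\end{equation}
The first inequality is preserved under mixing by Jensen's inequality,
and the others by linearity. By property (ii), it suffices to prove them
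for independent Gaussian vectors $\vb{r}$ and $\vb{r}'$ of arbitrary
widths.

Write $\av{\vb{r}^2}=4a^2v_+$, $\av{\vb{r}'^2}=4a^2v_-$ and
$v=(v_++v_-)/2$. Each Cartesian component of $\vb{p}_1$ and $\vb{p}_2$
has variance $a^2v$, and their covariance is $a^2(v_+-v_-)/2$. Thus
\begin{equation}\label{eq:laplace}
\av{e^{-\gamma t_1-nt_2}}=\frac1{1+v(\gamma+n)+v_+v_-\gamma n}
=\frac{A_n}{k_n+\gamma(1-k_n)},
\end{equation}
where the second equality defines $A_n$ and $k_n$. Let
$u_\pm=1/(1+v_\pm)\in(0,1)$, and set
\begin{equation}
u=\frac{u_++u_-}2,\qquad k=\frac{u_+u_-}{u}=\frac1{1+v},\qquad
y=\frac u{2-u},\qquad \xi=y(2-k).
\end{equation}
Then $(A_0,A_1,A_2)=(k,ku,ky)$ and $(k_0,k_1,k_2)=(k,u,\xi)$. The values
of (\ref{eq:laplace}) at $\gamma=1,2$ and its derivatives at $\gamma=1$
give
\begin{equation}\label{eq:moments}
\av{e^{-nt_2}\varphi_0}=A_nk_n,\qquad
\av{e^{-nt_2}\varphi_1}=A_n\beta(k_n),\qquad
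\av{e^{-nt_2}\varphi_2}=A_nk_n(1-k_n),
\end{equation}
with the convex function
\begin{equation}
\beta(x)=\frac1{2-x}-x=\frac{(1-x)^2}{2-x}.
\end{equation}
Since $|u_+-u_-|/2\le\min(u,1-u)$, the difference $\delta=u-k$ obeys
\begin{equation}\label{eq:delta}
0\le\delta=\frac{(u_+-u_-)^2}{4u}\le\min(u,1-u)\le2u(1-u).
\end{equation}

The constant terms are $c_0=k^2=\av{e^{-t_1}}^2$ and
$\tilde c_0=k^2(1-k)\ge0$. Next,
$c_1-c_2=\av{(1-e^{-2t_2})\varphi_0+(1-2e^{-t_2})\varphi_1}$, so that
\begin{equation}
\frac{c_1-c_2}{k}=\frac1{2-k}-y\xi-2y+2u^2
=\frac{(1-\xi)^2}{2-k}+2y^2\bigl[(2-u)(1-u)-\delta\bigr].
\end{equation}
This is non-negative because $\delta\le1-u$.

For $\tilde c_1=\av{2h\varphi_2+\varphi_1}$, Eq. (\ref{eq:moments}) gives
\begin{equation}
\tilde c_1/k=2k(1-k)-2u^2(1-u)+\beta(k).
\end{equation}
If $k\ge2/3$, then $u\ge k$ implies $u^2(1-u)\le k^2(1-k)$, and the sum
is non-negative. If $k\le2/3$, then
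$2k(1-k)+\beta(k)\ge(1-k)(1+3k)/2\ge1/2$, whereas $2u^2(1-u)\le8/27$.

For $\tilde c_2=\av{h^2\varphi_2+2h\varphi_1}$, the same equation gives
\begin{equation}
\tilde c_2/k=k(1-k)-2u^2(1-u)+y\xi(1-\xi)+2\beta(k)-2u\beta(u).
\end{equation}
Insert $k=u-\delta$ and $\xi=u+y\delta$, and use the tangent bound
$\beta(k)\ge\beta(u)+\delta(1-u)(3-u)/(2-u)^2$. With
$1-2u+y=2\beta(u)$ and $1-y^2=4(1-u)/(2-u)^2$, the outcome is
\begin{equation}
\frac{\tilde c_2}{k}\ge2(1-u^2)\beta(u)
+\delta\left[\frac{(1-u)(2+6u)}{(2-u)^2}-(1+y^3)\,\delta\right].
\end{equation}
Now $(1+y^3)(2-u)^2\le(2-u)^2+u^2\le4$. By (\ref{eq:delta}), it follows
that $(1+y^3)\delta\le8u(1-u)/(2-u)^2$. The square bracket is
non-negative because $8u\le2+6u$.

For the last inequality in (\ref{eq:ineq}), one may assume $v_+\ge v_-$.
Indeed, exchanging the hadrons only reverses $\vb{p}_1$, and $\Delta F$
is even. Write $\vb{r}=\vb{r}_0+\vb{r}_1$ as a sum of independent
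Gaussian vectors, with $\vb{r}_1$ distributed like $\vb{r}'$. The vectors
$\vb{r}_1-\vb{r}'$ and $\vb{r}_1+\vb{r}'$ are independent and identically
distributed. The same is then true of $\vb{p}_1$ and $\vb{p}_2$ at fixed
$\vb{r}_0$, so the conditional average is a square. This completes the
proof of (\ref{eq:ineq}).

\subsection{Critical opacity and onset of the hollow}

The coefficients in (\ref{eq:cn}) satisfy $c_0>0$, $c_1\ge c_2$ and
$c_3<0$, so their sequence has exactly one change of sign. By Descartes'
rule, the polynomial has exactly one positive root, and this root is
simple. Together with (\ref{eq:black}), this shows that $C$ has a single
zero $\lambda_c$ in $(0,1]$, with $\lambda_c<1$ and $C'(\lambda_c)<0$.

At $\lambda_c$ one has $\dot U=0$, so (\ref{eq:ctn}) and (\ref{eq:ineq})
give $\ddot U>0$. The last term in (\ref{eq:split}) is non-negative,
hence $\ddot S\ge2\ddot U>0$. By the implicit function theorem,
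$\partial_\tau S$ has a unique zero $\tau_0(\lambda)$ near $\tau=0$ for
$\lambda$ near $\lambda_c$. This zero is a minimum of $S$, and
\begin{equation}\label{eq:tau0}
\tau_0=\eta\,(\lambda-\lambda_c)+O\bigl((\lambda-\lambda_c)^2\bigr),
\qquad \eta=\frac{4\lambda_c|C'(\lambda_c)|}{\ddot S_c}>0,
\end{equation}
where the subscript $c$ refers to $\lambda=\lambda_c$ and $b=0$. It lies
in the physical region $\tau>0$ only for $\lambda>\lambda_c$. Expanding
$\Gin=1-S^2$ around it yields the main result.

\medskip\noindent
\textbf{Result 2.} \emph{Let each hadron be an equal-mass pair in the
ground state of (\ref{eq:V}), with any mass, $\alpha_s\ge0$ and
$\kappa>0$. For every range $a>0$, the cubic (\ref{eq:C}) has exactly one
root $\lambda_c$ in $(0,1)$. The function $\Gin$ has a strict local
maximum at $b=0$ for $0<\lambda\le\lambda_c$, and it is hollow for
$\lambda_c<\lambda\le1$. As $\lambda$ approaches $\lambda_c$ from above,
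the maximum $b_0$ nearest to the origin obeys}
\begin{equation}\label{eq:exponents}
b_0\simeq a\sqrt{2\eta}\,(\lambda-\lambda_c)^{1/2},\qquad
\Gin(b_0)-\Gin(0)\simeq S_c\,\ddot S_c\,\eta^2(\lambda-\lambda_c)^2,
\end{equation}
\emph{with relative corrections of order $\lambda-\lambda_c$.}
\medskip

If $\lambda(s)$ increases through $\lambda_c$ while the other parameters
stay fixed, there is a unique critical energy, defined by
$\lambda(s_c)=\lambda_c$. If the other parameters also depend on the
energy, the condition for a hollow is $\lambda(s)>\lambda_c(s)$.

The whole profile can be written down for two identical Gaussian states,
that is, for harmonic confinement. Then $\vb{p}_1$ and $\vb{p}_2$ are
independent, and (\ref{eq:F}) gives
\begin{equation}\label{eq:harm}
\Gin=1-R^4,\qquad
R=1-2\lambda k\,e^{-k\tau}+\frac{\lambda^2k}{2-k}\,e^{-2\tau},\qquad
k=\frac{4a^2}{4a^2+\av{\vb{r}^2}}.
\end{equation}
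The derivative $\partial_\tau R$ has the sign of
$k(2-k)e^{(2-k)\tau}-\lambda$. Therefore $\Gin$ decreases everywhere for
$\lambda\le\lambda_c$ and has a single maximum $b_0>0$ for
$\lambda>\lambda_c$, where
\begin{equation}
\lambda_c=k(2-k),\qquad
b_0^2=\frac{2a^2}{2-k}\ln\frac\lambda{\lambda_c}.
\end{equation}

For example, $k=1/2$ gives $\lambda_c=3/4$. At $\lambda=1$, the values
$R(0)=1/3$ and $R(b_0)=1-(3/4)^{4/3}$ show that $\Gin$ rises from $0.9877$
at the center to $0.9897$ at $b_0\approx0.62\,a$. The total cross section
is $2\int d^2b\,(1-R^2)=523\pi a^2/45$. Setting it to $110$ mb gives
$a\approx0.55$ fm and $b_0\approx0.34$ fm. The L\'evy imaging at $13$ TeV
finds $\Gin(0)\approx0.99$ and $b_0\approx0.4$ fm \cite{levy}. Since $k$
was chosen by hand, this comparison only shows that the orders of
magnitude are reasonable.

\subsection{Unequal masses and the role of recoil}\label{sec:unequal}

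The origin of the hollow is clearest for small $a$, where the masses may
also be unequal, as in the quark-diquark geometry of \cite{bialas}. Let
both pairs have the mass fraction $z\in(0,1)$. The transverse positions
are $(1-z)\vb{r}$ and $-z\vb{r}$ in the first hadron, and likewise in the
second. The four differences
$\vb{d}_{ij}=\vb{x}_{i\perp}-\vb{x}'_{j\perp}$ are linear forms in
$(\vb{r},\vb{r}')$. Two of them are proportional,
\begin{equation}
\vb{d}_{11}=(1-z)\,\vb{d},\qquad \vb{d}_{22}=-z\,\vb{d},\qquad
\vb{d}=\vb{r}-\vb{r}' .
\end{equation}
The forms $\vb{d}_{12}$ and $\vb{d}_{21}$ are proportional only for
$z=1/2$. Every other pair is linearly independent. The densities $P$ and
$P'$ of $\vb{r}$ and $\vb{r}'$ are bounded. Each $\vb{d}_{ij}$ thus has a
bounded continuous density $P_{ij}$, given by a convolution.

Expand $S$ in powers of $\lambda$, apply $\partial_b^2$ at $b=0$, and let
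$a\to0$. A single-scattering term gives
\begin{equation}\label{eq:single}
-\lambda\int d^2\ell\,(\ell_1^2-1)\,e^{-\ell^2/2}P_{ij}(a\boldsymbol\ell)
\longrightarrow0,
\end{equation}
by dominated convergence. A term containing two independent forms is
$O(a^{-2}a^4)$, because their joint density is bounded. This covers all
triple and quadruple terms. Only double scattering with proportional forms
remains. With $\zeta=z^2+(1-z)^2$, its exponent contains
\begin{equation}\label{eq:square}
|\vb{d}_{11}-\vb{b}|^2+|\vb{d}_{22}-\vb{b}|^2
=\zeta\Bigl|\vb{d}-\frac{1-2z}{\zeta}\,\vb{b}\Bigr|^2+\frac{b^2}\zeta .
\end{equation}
The shift of $\vb{d}$ contributes nothing in the limit, as in
(\ref{eq:single}). The factor $e^{-b^2/2\zeta a^2}$ contributes
$-(2\pi\lambda^2/\zeta^2)\int PP'$ to $\partial_b^2S(0)$. For $z=1/2$ the
pair $\vb{d}_{12},\vb{d}_{21}$ contributes the same amount. Since
$S(0)\to1$, the following statement holds.

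\medskip\noindent
\textbf{Result 3.} \emph{For two pairs in ground states of (\ref{eq:V})
with the same mass fraction $z\in(0,1)$, and for every
$\lambda\in(0,1]$,}
\begin{equation}
\lim_{a\to0}\partial_b^2\Gin(0)=\frac{4\pi n_z\lambda^2}{\zeta^2}
\int d^2r\,P(\vb{r})P'(\vb{r})>0,
\end{equation}
\emph{where $n_z=2$ for $z=1/2$ and $n_z=1$ otherwise. The profile is
thus hollow for all sufficiently small $a$.}
\medskip

At $z=0$ one constituent is a static center, and Result 1 excludes a
hollow for all $a$ and $\lambda$. Hence the collision of two identical
confined pairs can be hollow if and only if both constituent masses are
finite.

Equation (\ref{eq:square}) shows why. In a head-on collision, whenever two
corresponding constituents meet, recoil forces their partners to meet as
well. The two chances of absorption are then spent on the same
configurations. For $b\gtrsim a$ they act on different configurations, and
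the total absorption is larger. The quantity $-\ln S$ is the analogue of
the effective potential between the centers of mass of two polymers
\cite{narros}.

\section{Discussions and Conclusions}\label{sec:end}

Within Glauber theory, the link between confinement and hollowness
proposed in \cite{campos} can be derived from the exact bound state. The
resulting overlap function is smooth and unitary. It needs no cutoff and
no negative temperature, and it is unchanged by a constant shift of the
potential. For equal masses, the hollow is absent below a unique threshold
and grows above it according to (\ref{eq:exponents}).

The shape of the potential does not decide the matter alone. The same
potential gives no hollow around a static center, in the ground state or
in the thermal ensembles of section \ref{sec:static}. With recoil, neither
the repulsive core of \cite{albacete} nor the phase of \cite{arriola} is
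required. Equation (\ref{eq:S}) may even be read as a classical survival
probability, with $1-S$ the inelastic profile, as in \cite{bialas}. The
threshold $\lambda_c$ is then the same. Hence the failure of folding
models does not by itself imply that hollowness is a quantum interference
effect.

The results have definite limits. For the potential (\ref{eq:V}), Result 2
concerns the center and the maximum that emerges from it. The shape at all
$b$ was obtained only for identical Gaussian states. The mass fractions
were held fixed, and a spread of longitudinal momentum fractions would
smear the coincidence in (\ref{eq:square}). Three recoiling quarks are
covered by none of the three results.

Finally, it is not claimed that recoil is the mechanism at work in $pp$
scattering at the LHC. Here $S>0$, so a hollow in $\Gin$ comes with a
central dip in $\Gamma$ and with $\Gamma(0)<1$. The parametrizations of
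\cite{arriola,regge} instead tie the hollow to $\mathrm{Re}\,\Gamma(0)$
reaching or exceeding unity, and \cite{albacete} requires a central maximum
of the amplitude. The behavior of $\Gamma$ near $b=0$ therefore
distinguishes these mechanisms. For anchored hadrons whose elementary
collisions are not hollow, an explanation based on phases must also
satisfy the bound (\ref{eq:diff}).

\end{document}
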